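\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=2cm,top=2.5cm,right=2cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Dd}{D^s_\delta}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}

\title{Nonlocal gradients with a finite horizon: a short proof of the Fundamental Theorem of Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellido, Cueto and Mora-Corral proved that a function can be recovered from its truncated Riesz fractional gradient by convolution with a kernel $V^s_\delta$, and they described the singularity of that kernel. We give a short proof of both results. Cutting off the kernel of the fractional inversion formula inverts the truncated gradient up to convolution with a test function. This error is then removed by one division in the Schwartz space, which Green's identity shows to be legitimate. As a result, $V^s_\delta$ is an explicit compactly supported field plus the Newtonian field of a radial Schwartz function, and its properties can be read from that expression. The argument is the same in every dimension, and it needs neither asymptotic expansions of the Fourier symbol nor decay estimates for its derivatives.
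\end{abstract}

\noindent{\bf 2020 MSC:} Primary: 26A33, 35R11. Secondary: 42B10, 46E35, 74A70.

\section{Introduction}

Nonlocal models of solids, such as Peridynamics \cite{Silling}, let particles interact up to a distance $\delta>0$, called the horizon. A gradient suited to such models was introduced by Bellido, Cueto and Mora-Corral \cite{BCM}. For $0<s<1$ and a radial cut-off function $w_\delta$ supported in $B(0,\delta)$, it is given by
\[
 \Dd u(x)=c_{n,s}\int_{B(x,\delta)}\frac{u(x)-u(y)}{|x-y|}\,\frac{x-y}{|x-y|}\,\frac{w_\delta(x-y)}{|x-y|^{n-1+s}}\,dy .
\]
Without the cut-off, and with the integral over $\Rn$, this is the Riesz fractional gradient $D^s u$ studied in \cite{ShS,Ponce,CS}. Each of the gradients $\nabla$, $D^s$ and $\Dd$ has its own Fundamental Theorem of Calculus:
\begin{align*}
 \text{Classical: } & u=N*\nabla u, & N(x)&=\frac{1}{\sigma_{n-1}}\frac{x}{|x|^n}.\\
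 \text{Fractional: } & u=K_{-s}*D^su, & K_{-s}(x)&=c_{n,-s}\frac{x}{|x|^{n+1-s}}.\\
 \text{Nonlocal: } & u=V^s_\delta*\Dd u.
\end{align*}
The third formula, together with the description of $V^s_\delta$, is the main result of \cite{BCM} (Theorems 4.5 and 5.9 there; we follow the numbering of the arXiv version of January 2022). The Poincar\'e, Morrey, Trudinger and Hardy inequalities and the compact embeddings of that paper are deduced from it.

The proofs known to us construct the kernel from its Fourier transform. One writes $\Dd u=Q^s_\delta*\nabla u$ for a scalar potential $Q^s_\delta$ and sets $\hat V^s_\delta=\hat N/\hat Q^s_\delta$. This quotient is singular at the origin and not integrable at infinity, so the work lies in showing that it is the transform of a function with the right singularity. In \cite{BCM} this takes the asymptotics of $\hat Q^s_\delta$, decay estimates for all derivatives of the quotient and an additional argument for $n=1$. Bellido, Mora-Corral and Sch\"onberger \cite{BMS} treat general radial kernels by separating the low and high frequencies of the quotient. Buccheri and Ponce \cite{BP} solve a scalar convolution equation by Fourier inversion, for $n\ge3$ and under a convexity assumption. Both papers cover kernels that we do not consider.

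Here we deal with the singularity in physical space, before any division takes place. Let $P$ be $K_{-s}$ multiplied by a suitable multiple of $w_\delta$. The proof has three steps.
\begin{itemize}
\item The fractional formula gives $u=P*\Dd u+\phi*u$ for a fixed $\phi\in C^\infty_c(\Rn)$.
\item The potential $Q^s_\delta$ is subharmonic off the origin. Green's identity turns this into a lower bound for $\hat Q^s_\delta$, so that $\phi=Q^s_\delta*\eta$ for a Schwartz function $\eta$.
\item The classical formula, applied to $Q^s_\delta*u$, gives $\phi*u=(N*\eta)*\Dd u$.
\end{itemize}
Hence $V^s_\delta=P+N*\eta$. The first term is explicit and the second is smooth, so no further analysis is needed to locate the singularity.

Several ingredients have earlier sources. Truncating a fundamental solution to obtain a parametrix is a classical device for elliptic operators (see, e.g., \cite{Hormander}). The identity $\Dd u=Q^s_\delta*\nabla u$ is from \cite{BCM}, following \cite[Lemma 15.9]{Ponce}. The comparison of $\Dd$ with $D^s$ through a smooth integrable kernel, and the division by $\hat Q^s_\delta$ on Schwartz functions, were used by Cueto, Kreisbeck and Sch\"onberger \cite{CKS}, who rely on the results of \cite{BCM}. Our expression for $\hat Q^s_\delta$ is a L\'evy--Khintchine formula, and in dimension one it is the familiar proof that convexity gives a positive cosine transform \cite{Tuck}; see also \cite{IL} for subharmonic functions in this context. Our contribution is to combine these ideas so that only a test function is ever divided by $\hat Q^s_\delta$. No result of \cite{BCM,BMS,BP,CKS} is assumed.

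We recover every assertion of \cite[Ths.\ 4.5 and 5.9]{BCM} under the same hypotheses, with one necessary correction. The solution of $V*Q^s_\delta=N$ is stated there to be unique in $L^1_{\rm loc}$. The argument given there proves uniqueness among tempered distributions, as does ours, and without a growth condition uniqueness is false. This has no effect on the applications in \cite{BCM}.

The paper is organized as follows. Section \ref{se:notation} sets the notation, and Section \ref{se:Q} studies $Q^s_\delta$. Section \ref{se:FTC} proves the nonlocal Fundamental Theorem of Calculus, and Section \ref{se:V} derives the properties of $V^s_\delta$. Appendix \ref{se:frac} contains, for completeness, a proof of the fractional formula, while Appendix \ref{se:unique} gives the counterexample to uniqueness.

\section{Notation}\label{se:notation}

\subsection{General notation}

We fix $n\ge1$, $0<s<1$ and $\delta>0$. The area of the unit sphere is $\sigma_{n-1}$, with $\sigma_0=2$. The Schwartz space is $\Sch$, its dual is $\Sch'$, and $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dx$. Integrals are over $\Rn$ unless otherwise indicated. In the convolution of two vector fields, the product is the scalar product.

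A field is \emph{vector radial} if it has the form $f(|x|)\,x/|x|$; equivalently, if it commutes with all orthogonal maps. Consequently, the convolution of two radial functions, or of two vector radial fields, is radial, while that of a radial function with a vector radial field is vector radial.

\subsection{Kernels and gradients}

As in \cite{BCM}, the cut-off $w_\delta\in C^\infty_c(B(0,\delta))$ satisfies:
\begin{enumerate}[a)]
\item $w_\delta(x)=\bar w_\delta(|x|)$, with $\bar w_\delta$ nonnegative and nonincreasing;
\item $w_\delta=a_0$ in $B(0,b_0\delta)$, for some $a_0>0$ and $0<b_0<1$.
\end{enumerate}
For $-1<\beta<1$ we put
\[
 K_\beta(x)=c_{n,\beta}\frac{x}{|x|^{n+1+\beta}},\qquad
 c_{n,\beta}=\frac{2^\beta\,\Gamma\big(\frac{n+1+\beta}{2}\big)}{\pi^{n/2}\,\Gamma\big(\frac{1-\beta}{2}\big)},\qquad
 N(x)=\frac{1}{\sigma_{n-1}}\frac{x}{|x|^n}.
\]
The constants agree with those of \cite{BCM}. Both $N$ and $K_{-s}$ belong to $L^1+L^\infty$. For $u\in C^\infty_c(\Rn)$, the two gradients are the absolutely convergent integrals
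\[
 D^su(x)=\int\big(u(x)-u(x-z)\big)K_s(z)\,dz,\qquad
 \Dd u(x)=\int\big(u(x)-u(x-z)\big)w_\delta(z)K_s(z)\,dz .
\]

\section{The nonlocal gradient and its potential}\label{se:Q}

The potential of \cite[Def.\ 4.1]{BCM} is
\[
 Q^s_\delta(x)=c_{n,s}\int_{|x|}^\infty\frac{\bar w_\delta(r)}{r^{n+s}}\,dr ,
\]
which we abbreviate as $Q$. It is radial, smooth off the origin and compactly supported in $B(0,\delta)$. Moreover, $0\le Q(x)\le C|x|^{1-n-s}$, so $Q\in L^1(\Rn)$. For $r=|x|>0$, differentiation gives
\begin{equation}\label{eq:derQ}
 \nabla Q=-w_\delta K_s,\qquad
 \Delta Q=c_{n,s}\,\frac{(1+s)\bar w_\delta(r)-r\bar w_\delta'(r)}{r^{n+1+s}}\ge0 .
\end{equation}
Each of these identities yields one part of the next lemma.

\begin{lem}\label{le:Q}
\begin{enumerate}[a)]
\item For every $u\in C^\infty_c(\Rn)$ we have $\Dd u=Q*\nabla u=\nabla(Q*u)\in C^\infty_c(\Rn,\Rn)$.
\item There exists $c>0$ such that $\hat Q(\xi)\ge c\,(1+|\xi|)^{s-1}$ for all $\xi\in\Rn$. Consequently, multiplication by $1/\hat Q$ maps $\Sch$ into $\Sch$ and $\Sch'$ into $\Sch'$.
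\end{enumerate}
\end{lem}

\begin{proof}
We integrate by parts on $\{|z|>\e\}$ and let $\e\to0$. On the sphere $|z|=\e$ we have $Q=O(\e^{1-n-s})$ and $\nabla Q=O(\e^{-n-s})$.

For \emph{a)}, since $u(x-z)-u(x)=O(|z|)$, the boundary term is $O(\e^{1-s})$, and
\[
 \Dd u(x)=\int\big(u(x-z)-u(x)\big)\nabla Q(z)\,dz=\int Q(z)\,\nabla u(x-z)\,dz .
\]

For \emph{b)}, let $\xi\neq0$ and $f(z)=1-\cos(2\pi\xi\cdot z)$. As $f=O(|z|^2)$ and $\nabla f=O(|z|)$, the boundary terms in Green's identity are again $O(\e^{1-s})$. Since $Q$ is even, we obtain
\[
 4\pi^2|\xi|^2\,\hat Q(\xi)=\int Q\,\Delta f\,dz=\int_{\Rn\setminus\{0\}} f\,\Delta Q\,dz .
\]
The last integrand is nonnegative by \eqref{eq:derQ}. We keep only the ball of radius $\rho=\min\{b_0\delta,\frac{1}{2|\xi|}\}$, in which $w_\delta=a_0$ and $f(z)=2\sin^2(\pi\xi\cdot z)\ge8(\xi\cdot z)^2$. Thus,
\[
 4\pi^2|\xi|^2\,\hat Q(\xi)\ge 8(1+s)a_0c_{n,s}\int_{B(0,\rho)}\frac{(\xi\cdot z)^2}{|z|^{n+1+s}}\,dz=c'\,|\xi|^2\rho^{1-s},
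\]
with $c'>0$ independent of $\xi$. This proves the lower bound, which extends to $\xi=0$ by continuity.

Finally, all derivatives of $\hat Q$ are bounded, because $Q$ is integrable and has compact support. By the quotient rule, $|\partial^\alpha(1/\hat Q)|\le C_\alpha(1+|\xi|)^{|\alpha|+1}$ for every multiindex $\alpha$, and the last assertion follows.
\end{proof}

The monotonicity of $\bar w_\delta$ is used only for the sign in \eqref{eq:derQ}. Hence the weaker condition $r\bar w_\delta'(r)\le(1+s)\bar w_\delta(r)$, which is pointed out in \cite{BCM}, is also enough here: it says precisely that $Q$ is subharmonic off the origin.

\section{Nonlocal Fundamental Theorem of Calculus}\label{se:FTC}

We use the following two known formulas. The first is \cite[Lemma 7.14]{GT} and expresses that $\diver N$ is the Dirac mass at the origin. The second is \cite[Th.\ 1.12]{ShS} or \cite[Prop.\ 15.8]{Ponce}, and is reproved in Appendix \ref{se:frac}.

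\begin{prop}\label{pr:known}
For every $u\in C^\infty_c(\Rn)$ we have $u=N*\nabla u$ and $u=K_{-s}*D^su$ in $\Rn$.
\end{prop}

With the help of the cut-off we define
\begin{equation}\label{eq:PET}
 P=\frac{w_\delta}{a_0^2}\,K_{-s},\qquad E=\frac{1}{a_0}K_{-s}-P,\qquad T=(a_0-w_\delta)K_s .
\end{equation}
The three fields are vector radial, and $P$ is integrable and supported in $B(0,\delta)$. The fields $E$ and $T$ vanish near the origin and are homogeneous outside $B(0,\delta)$. Therefore they are smooth, $E$ and all its derivatives are $O((1+|x|)^{s-n})$, and $T$ and all its derivatives are $O((1+|x|)^{-n-s})$.

The next lemma says that $P$ inverts $\Dd$ up to a smoothing operator.

\begin{lem}\label{le:parametrix}
There exists a radial $\phi\in C^\infty_c(\Rn)$ such that
\begin{equation}\label{eq:parametrix}
 u=P*\Dd u+\phi*u\qquad\text{for all }u\in C^\infty_c(\Rn).
\end{equation}
\end{lem}

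\begin{proof}
As $T$ is odd and integrable, the definitions of the gradients give $a_0D^su=\Dd u-T*u$. By Proposition \ref{pr:known},
\[
 u=P*\Dd u+E*\Dd u-\frac1{a_0}K_{-s}*(T*u).
\]
By Lemma \ref{le:Q}\,\emph{a)}, $E*\Dd u=(\diver E)*(Q*u)$. Hence \eqref{eq:parametrix} holds with the radial function
\[
 \phi=Q*\diver E-\frac1{a_0}K_{-s}*T .
\]
Indeed, $Q\in L^1$ and $K_{-s}\in L^1+L^\infty$, so the bounds on $E$ and $T$ justify both Fubini's theorem and repeated differentiation under the integral sign. In particular, $\phi$ is smooth.

Now \eqref{eq:parametrix} itself shows that $\phi*u=u-P*\Dd u$ vanishes outside $\supp u+\bar B(0,2\delta)$. Letting $u$ run through a sequence of mollifiers, we conclude that $\supp\phi\subset\bar B(0,2\delta)$.
\end{proof}

By Lemma \ref{le:Q}\,\emph{b)}, the real radial function $\hat\phi/\hat Q$ is in $\Sch$. Thus, there is a real radial $\eta\in\Sch$ with $Q*\eta=\phi$. We define
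\begin{equation}\label{eq:V}
 V^s_\delta=P+N*\eta .
\end{equation}
Since $N\in L^1+L^\infty$, the field $N*\eta$ is smooth and bounded together with all its derivatives. Consequently, $V^s_\delta$ is vector radial, smooth off the origin and in $L^1+L^\infty$.

\begin{teo}\label{th:FTC}
For every $u\in C^\infty_c(\Rn)$ and $x\in\Rn$,
\[
 u(x)=\int_{\Rn}\Dd u(y)\cdot V^s_\delta(x-y)\,dy .
\]
\end{teo}

\begin{proof}
The classical formula for $Q*u\in C^\infty_c(\Rn)$ and Lemma \ref{le:Q}\,\emph{a)} give $Q*u=N*\Dd u$. Hence, by Fubini's theorem,
\[
 \phi*u=\eta*(Q*u)=(N*\eta)*\Dd u .
\]
We substitute this into \eqref{eq:parametrix}.
\end{proof}

\section{Properties of $V^s_\delta$}\label{se:V}

We now obtain the remaining assertions of \cite[Th.\ 5.9]{BCM} from \eqref{eq:V}.

\begin{teo}\label{th:V}
The vector radial field $V^s_\delta\in C^\infty(\Rn\setminus\{0\},\Rn)\cap L^1_{\rm loc}(\Rn,\Rn)$ has the following properties.
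\begin{enumerate}[a)]
\item For every $y\ne0$,
\begin{equation}\label{eq:VQ}
 \int_{\Rn}V^s_\delta(z)\,Q^s_\delta(y-z)\,dz=\frac1{\sigma_{n-1}}\frac{y}{|y|^n},
\end{equation}
and $V^s_\delta$ is the only tempered distribution with $V^s_\delta*Q^s_\delta=N$. Its Fourier transform is
\[
 \hat V^s_\delta(\xi)=-i\,\frac{\xi}{|\xi|}\,\frac{1}{|2\pi\xi|\,\hat Q^s_\delta(\xi)},
\]
understood as a principal value when $n=1$.

\item There is a smooth $W:\Rn\to\Rn$, bounded together with all its derivatives and hence Lipschitz, such that
\[
 V^s_\delta(x)=W(x)+\frac{c_{n,-s}}{a_0}\frac{x}{|x|^{n+1-s}},\qquad x\neq0 .
\]
If $n\ge2$, then $W$ vanishes at infinity.

\item For each $R>0$ there is $M>0$ such that $|V^s_\delta(x)|\le M|x|^{s-n}$ whenever $0<|x|<R$.

\item For each $R_1,R_2>0$ there is $M>0$ such that, whenever $0<|x|<R_1$, $|h|<R_2$ and $h\ne x$,
\[
 \big|V^s_\delta(x)-V^s_\delta(x-h)\big|\le M\left|\frac{x}{|x|^{n+1-s}}-\frac{x-h}{|x-h|^{n+1-s}}\right| .
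\]
\end{enumerate}
\end{teo}

\begin{proof}
We begin with \emph{a)}. Given $\e>0$, each of $V^s_\delta$ and $Q$ is an integrable function supported in $B(0,\e)$ plus a smooth function, and $Q$ has compact support. So the integral in \eqref{eq:VQ} converges absolutely and is smooth for $|y|>2\e$. It follows that the locally integrable field $F=V^s_\delta*Q-N$ has the form $F(z)=f(|z|)\,z/|z|$ with $f$ continuous on $(0,\infty)$. By Lemma \ref{le:Q}\,\emph{a)}, Theorem \ref{th:FTC} and Proposition \ref{pr:known}, $F*\nabla u=u-u=0$ for all $u\in C^\infty_c(\Rn)$. We evaluate this at the origin for $u(x)=\int_{|x|}^\infty\theta(r)\,dr$, with $\theta\in C^\infty_c((0,\infty))$ arbitrary, and get
\[
 \int_0^\infty f(r)\,\theta(r)\,r^{n-1}\,dr=0 .
\]
Thus $f=0$, which is \eqref{eq:VQ}. Next, any $V\in\Sch'$ with $V*Q=N$ satisfies $\hat V\hat Q=\hat N$, so $\hat V=\hat N/\hat Q$ by Lemma \ref{le:Q}\,\emph{b)}. This gives uniqueness. It also gives the stated formula, in view of the classical one $\hat N(\xi)=-i\xi/(2\pi|\xi|^2)$, which is a principal value when $n=1$.

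For \emph{b)}, by \eqref{eq:PET} and \eqref{eq:V} we have $W=N*\eta-E$. Both terms are smooth and bounded together with all their derivatives, and $E$ vanishes at infinity. The field $N*\eta$ is vector radial with divergence $\eta$, so the divergence theorem yields Newton's formula
\begin{equation}\label{eq:Newton}
 (N*\eta)(x)=N(x)\int_{B(0,|x|)}\eta(z)\,dz .
\end{equation}
This vanishes at infinity when $n\ge2$.

Part \emph{c)} follows from \emph{b)}, as $W$ is bounded.

For \emph{d)}, put $k=n-s>0$, $G(x)=x/|x|^{k+1}$, $y=x-h$ and $R=R_1+R_2$. Let $r=|x|$ and $t=|y|$, both in $(0,R)$, and let $\vartheta$ be the angle between $x$ and $y$. Then
\begin{align*}
 |x-y|^2&=(r-t)^2+2rt\,(1-\cos\vartheta),\\
 |G(x)-G(y)|^2&=(r^{-k}-t^{-k})^2+2(rt)^{-k}(1-\cos\vartheta).
\end{align*}
Since $|r^{-k}-t^{-k}|\ge kR^{-k-1}|r-t|$ and $(rt)^{-k}\ge R^{-2k-2}rt$, a termwise comparison gives
\[
 |G(x)-G(y)|\ge\min\{k,1\}\,R^{-k-1}|x-y| .
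\]
As $W$ is Lipschitz, \emph{d)} follows from \emph{b)}.
\end{proof}

Formula \eqref{eq:Newton} also describes the kernel at infinity. Integrating \eqref{eq:parametrix} over $\Rn$ gives $\int\phi=1$, so $\int\eta=1/\|Q\|_{L^1}$. Therefore, for every $m>0$,
\[
 V^s_\delta(x)=\frac{N(x)}{\|Q^s_\delta\|_{L^1(\Rn)}}+O(|x|^{-m})\qquad\text{as }|x|\to\infty .
\]
This quantifies the comment that closes \cite[Sect.\ 5]{BCM}; compare also the upper bounds in \cite{BP}.

\appendix

\section{The fractional Fundamental Theorem of Calculus}\label{se:frac}

We prove the second formula of Proposition \ref{pr:known} for all $n\ge1$, by the standard subordination of Riesz kernels to the heat kernel $g_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$. For $0<\lambda<1$ and $x\ne0$, the substitution $t\mapsto|x|^2/4t$ gives
\begin{equation}\label{eq:heat}
 K_{1-2\lambda}(x)=-\frac1{\Gamma(\lambda)}\int_0^\infty t^{\lambda-1}\,\nabla g_t(x)\,dt .
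\end{equation}
The direction of the integrand does not depend on $t$, so the same identity holds for the moduli.

Take $\lambda=\frac{1-s}2$ and $\mu=\frac{1+s}2$. Inserting \eqref{eq:heat} into the definition of $D^su$ and using $\int\nabla g_t=0$, we find
\[
 D^su=\frac1{\Gamma(\lambda)}\int_0^\infty t^{\lambda-1}\,\nabla(g_t*u)\,dt .
\]
The $L^1$ and $L^\infty$ norms of $\nabla(g_t*u)$ are $O((1+t)^{-1/2})$ and $\lambda<\frac12$, so this integral converges absolutely in $L^1\cap L^\infty$. As $K_{-s}=K_{1-2\mu}\in L^1+L^\infty$, Fubini's theorem applies and yields
\[
 K_{-s}*D^su=-\frac1{\Gamma(\lambda)\Gamma(\mu)}\int_0^\infty\!\!\int_0^\infty t^{\lambda-1}\tau^{\mu-1}\,\Delta(g_{t+\tau}*u)\,dt\,d\tau
 =-\int_0^\infty\partial_r(g_r*u)\,dr=u .
\]
In the second equality we have used the heat equation and the identity $\int_0^r t^{\lambda-1}(r-t)^{\mu-1}\,dt=\Gamma(\lambda)\Gamma(\mu)$, valid because $\lambda+\mu=1$.

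\section{Uniqueness needs a growth condition}\label{se:unique}

The following result is not used above. It explains the form of the uniqueness statement in Theorem \ref{th:V}\,\emph{a)}.

\begin{prop}
Equation \eqref{eq:VQ} has a solution in $L^1_{\rm loc}(\Rn,\Rn)$ different from $V^s_\delta$.
\end{prop}

\begin{proof}
The function $\Phi(\zeta)=\int Q(z)e^{-\zeta z_1}\,dz$ is entire, even and of exponential type. It is not constant, since $\Phi''(0)>0$. If it had no zeros, Hadamard's factorization theorem would give $\Phi(\zeta)=e^{A+B\zeta}$, and evenness would force $B=0$. Hence $\Phi(\zeta_0)=0$ for some $\zeta_0\in\mathbb{C}$. The smooth function $h(x)=\operatorname{Re}e^{\zeta_0x_1}$ satisfies $h(0)=1$ and $h*Q=0$. Therefore $V^s_\delta+(h,0,\ldots,0)$ also solves \eqref{eq:VQ}.
\end{proof}

\end{document}
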